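\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{ques}{Question}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Adj}{Adj^{\alpha}_{D}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\I}{\mathscr{I}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\dbar}{\bar\partial}

\begin{document}
\title[Coherence of analytic adjoint ideal sheaves]
{The sharp regularity for coherence of analytic adjoint ideal sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, in every dimension, exactly which moduli of continuity of $e^{\varphi}$ force the analytic adjoint ideal sheaf of a plurisubharmonic function $\varphi$ along a simple normal crossing divisor to be coherent. We also obtain the adjunction exact sequence at crossing points, and describe all possible zero sets along a smooth divisor on which $\varphi\not\equiv-\infty$.
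\end{abstract}

\maketitle

\section{Introduction}

Adjoint ideals compare a multiplier ideal on a variety with the multiplier ideal of the restricted data on a divisor (see \cite{La04, HM06, EP12}). Their analytic version is due to Guenancia \cite{Gue12} for $\alpha=2$ and to Kim \cite{Kim15} for $\alpha>1$.

Let $X$ be an $n$-dimensional complex manifold, $D=\sum D_i$ a simple normal crossing (SNC) divisor and $\varphi$ a quasi-plurisubharmonic function on $X$. For $x\in X$, let $h_1,\dots,h_p$ be local equations of the components of $D$ through $x$. We write $\I(\varphi)$ for the multiplier ideal sheaf, defined by local integrability of $|f|^2e^{-\varphi}$, and $N(\mathscr J)$ for the zero set of an ideal sheaf $\mathscr J$.

\begin{defn}[\cite{Gue12, Kim15}]
Let $\alpha>1$. A germ $f\in\OO_{X,x}$ belongs to the \emph{analytic adjoint ideal sheaf} $\Adj(\varphi)$ if, for some $\varepsilon>0$, the function
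$$|f|^2e^{-(1+\varepsilon)\varphi}\prod_{i=1}^p\frac{1}{|h_i|^2(-\log|h_i|)^{\alpha}}$$
is integrable near $x$.
\end{defn}

Guenancia \cite{Gue12} (see also \cite{Kim15}) proved coherence when $D$ is smooth, $\varphi|_D\not\equiv-\infty$ and $e^\varphi$ is locally H\"older continuous. Guan and Li \cite{GL18} showed that coherence fails in general. Their examples have $\varphi|_D\not\equiv-\infty$ when $n\geq3$, and $\varphi|_D\equiv-\infty$ when $n=2$. Later work has used modified definitions. Li \cite{Li21, Li20} constructed a coherent adjoint ideal by means of the Ohsawa measure, and Chan \cite{Chan21, Chan26} developed another one for weights with analytic singularities.

For the original sheaf, a wide gap remains between the results of \cite{Gue12} and \cite{GL18}. Moreover, as far as we know, coherence at the crossing points of $D$ has not been proved even for H\"older weights; the obstacle is discussed in \cite[\S1.1]{Chan21}. This leads to the following question.

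\begin{ques}\label{q}
Exactly how much regularity of $e^\varphi$ is needed to guarantee that $\Adj(\varphi)$ is coherent?
\end{ques}

A \emph{modulus of continuity} is a nondecreasing subadditive function $\omega\not\equiv0$ on $[0,\infty)$ with $\omega(r)\to0$ as $r\to0$. We write $F\in C^\omega_{\rm loc}$ if $|F(x)-F(y)|\leq C\omega(|x-y|)$ locally in coordinates, and we put
$$\kappa(\omega):=\limsup_{r\to0}\frac{\log(1/\omega(r))}{\log\log(1/r)}\in[0,\infty].$$
We call $F$ \emph{log-H\"older of order $\tau$} if locally $|F(x)-F(y)|\leq C\big|\log|x-y|\big|^{-\tau}$. This class has $\kappa=\tau$. H\"older moduli have $\kappa=\infty$, and so do much weaker ones such as $\exp(-(\log\log\frac1r)^2)$. Our main result answers Question \ref{q}.

\begin{thm}\label{main}
Let $n\geq2$, $\alpha>1$ and let $\omega$ be a modulus of continuity. The following are equivalent.
\begin{enumerate}
\item $\Adj(\varphi)$ is coherent for every $n$-dimensional $X$, every SNC divisor $D$ and every quasi-plurisubharmonic $\varphi$ with $e^\varphi\in C^\omega_{\rm loc}$.
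\item Either $n=2$ and $\kappa(\omega)\geq\alpha-1$, or $n\geq3$ and $\kappa(\omega)=\infty$.
\end{enumerate}
Suppose that we admit only weights with $\varphi|_{D_i}\not\equiv-\infty$ for all $i$. Then the criterion for $n\geq3$ is unchanged, while for $n=2$ the sheaf $\Adj(\varphi)$ is always coherent, with no continuity assumption.
\end{thm}

The necessity comes from the next theorem. In the example of \cite{GL18}, the function $e^\varphi$ is not log-H\"older of any positive order, and the zero set is a convergent sequence. We can prescribe both the order and the zero set. Write $z=(z_1,z')\in\mathbb C\times\mathbb C^{n-1}$.

\begin{thm}\label{examples}
Let $n\geq2$, $U=\{|z|<\frac18\}$, $D=\{z_1=0\}$ and $\tau>0$. Let $E$ be a relatively closed subset of $U\cap D$.
\begin{enumerate}
\item If $E\subset\{z_n=0\}$, there is a plurisubharmonic $\varphi$ on $U$ such that $\varphi|_D\not\equiv-\infty$, $e^\varphi$ is log-H\"older of order $\tau$, and $N(\Adj(\varphi))=E$ for all $\alpha>1$.
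\item For any $E$, there is a plurisubharmonic $\varphi$ on $U$ such that $e^\varphi$ is log-H\"older of order $\tau$ and $N(\Adj(\varphi))=E$ for all $\alpha>\tau+1$.
\item If $E\subset\{g=0\}$ for a holomorphic function $g\not\equiv0$ on $U\cap D$, there is a plurisubharmonic $\varphi$ on $U$ such that $\varphi|_D\not\equiv-\infty$ and $N(\Adj(\varphi))=E$ for all $\alpha>1$.
\end{enumerate}
\end{thm}

For the sufficiency, we find inside $\Adj(\varphi)$ a subsheaf which behaves well for every $\varphi$. We allow restrictions of $\varphi$ to be identically $-\infty$, with the conventions $0\cdot\infty=0$ and $\I(-\infty)=0$.

\begin{defn}
Let $\A_D(\varphi)$ be the ideal sheaf of germs $f\in\OO_{X,x}$ such that, for some $\varepsilon>0$ and some neighborhood $V$ of $x$,
$$\sup_{k_1,\dots,k_p\in\NN}\ \int_V|f|^2e^{-(1+\varepsilon)\varphi}\prod_{i=1}^p\frac{1}{k_i|h_i|^{2-2/k_i}}\,dV<\infty,\qquad\NN=\{1,2,\dots\}.$$
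\end{defn}

This does not depend on the choice of the $h_i$ or of the coordinates. For $D=0$ it is $\I(\varphi)$, by the strong openness theorem \cite{GZ15}.

\begin{thm}\label{core}
Let $D$ be an SNC divisor and $\varphi$ any quasi-plurisubharmonic function.
\begin{enumerate}
\item $\A_D(\varphi)$ is coherent and is contained in $\Adj(\varphi)$ for every $\alpha>1$.
\item If $D=D_1+D'$ with $D_1$ a component, restriction to $D_1$ gives an exact sequence
$$0\to\A_{D'}(\varphi)\otimes\OO_X(-D_1)\to\A_D(\varphi)\to\A_{D'|_{D_1}}(\varphi|_{D_1})\to0.$$
\item If $e^\varphi\in C^\omega_{\rm loc}$ and $\kappa(\omega)=\infty$, then $\Adj(\varphi)=\A_D(\varphi)$ for every $\alpha>1$.
\end{enumerate}
\end{thm}

For smooth $D$, the sheaf $\A_D(\varphi)$ is Li's adjoint ideal \cite{Li21, Li20}, and the sequence in (2) is his. At crossing points the two sheaves differ, already for $\varphi=0$. There (2) is the analogue, for arbitrary singularities, of the algebraic sequence of Ein and Popa \cite[Theorem 2.9]{EP12}; compare also the residue sequences of \cite{Chan21}.

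Finally, the zero sets can be classified.

\begin{cor}\label{zeros}
Let $n\geq2$, $\alpha>1$ and $D=\{z_1=0\}$. A germ of a set at the origin $o\in\mathbb C^n$ equals $N(\Adj(\varphi))$ for some plurisubharmonic $\varphi$ with $\varphi|_D\not\equiv-\infty$ if and only if it has the form $Y\cup E$, where $Y$ is analytic, $D\not\subset Y$, and $E$ is a closed subset of a proper analytic subset of $D$.
\end{cor}

The series used for Theorem \ref{examples} is modeled on that of Guan and Li. The idea of pairing an iterated logarithm with a logarithmic pole comes from Guenancia's example in which adjunction fails \cite[Remark 2.17]{Gue12}. Lemma \ref{limit} adapts the use of the Ohsawa--Takegoshi theorem in Hiep's proof of strong openness \cite{Hiep14}.

\section{Proof of main results}

We begin with the examples.

\medskip\noindent\textbf{\emph{Proof of Theorem} \ref{examples}.}
Identify $U\cap D$ with a ball in $\mathbb C^{n-1}$. Choose a sequence $(a_j)_{j\geq1}$ in $E$ which runs through a dense subset of $E$ and takes each of its values infinitely often. Put $\beta_j=2^{j^3}$, $t=-\log|z_1|^2$ and
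$$v(z)=\sum_{j=1}^\infty\frac{j}{\beta_j}\log\big(|z_1|^2+|z'-a_j|^{2\beta_j}\big).$$
If $E=\emptyset$, put $v=0$. All terms are negative and plurisubharmonic on $U$, and the series converges locally uniformly off $D$. Thus the functions
$$\varphi_0=v-\tau\log t,\qquad\varphi_1=\log(e^{\varphi_0}+|z_n|^2),\qquad\varphi_2=\log\big(e^v+|g(z')|^{2n}\big)$$
are plurisubharmonic on $U$ and locally bounded off $D$. Neither $\varphi_1$ nor $\varphi_2$ is identically $-\infty$ on $D$. We show that $\varphi_1$, $\varphi_0$, $\varphi_2$ satisfy (1), (2), (3) respectively.

\medskip
Step 1. \emph{The functions $e^{\varphi_0}$ and $e^{\varphi_1}$ are log-H\"older of order $\tau$.}

Since $|z'-a_j|<\frac14$, the gradient of each logarithm in $v$ has length at most $2|z_1|^{-2}$. Hence $|\nabla e^{\varphi_0}|\leq C|z_1|^{-2}$ off $D$. Also $0\leq e^{\varphi_0}\leq t^{-\tau}$.

Let $r=|z-\tilde z|$ be small. If $|z_1|\geq r^{1/4}$, the gradient bound gives $|e^{\varphi_0(z)}-e^{\varphi_0(\tilde z)}|\leq Cr^{1/2}$. Otherwise both values are at most $C|\log r|^{-\tau}$. This proves the claim for $\varphi_0$, and hence for $\varphi_1$.

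\medskip
Step 2. \emph{Integrability near the points of $D\setminus E$.}

Near such a point, $|z'-a_j|\geq\rho$ for all $j$ and some $\rho\in(0,1)$. If $\beta_J\leq t<\beta_{J+1}$, then
$$-v\leq\sum_j\frac j{\beta_j}\min\{t,2\beta_j|\log\rho|\}\leq C\Big(\sum_{j\leq J}j+\sum_{j>J}j\,2^{J+1-j}\Big)\leq C'J^2.$$
As $\log t\geq J^3\log2$, we get $e^{-v}\leq t^{o(1)}$ as $z_1\to0$, uniformly near the point. Therefore
$$e^{-(1+\varepsilon)\varphi_0}\leq t^{(1+\varepsilon)\tau+o(1)},\qquad e^{-(1+\varepsilon)\varphi_2}\leq t^{o(1)},$$
and, for $0<\varepsilon<1$,
$$e^{-(1+\varepsilon)\varphi_1}\leq e^{-2\varepsilon\varphi_0}|z_n|^{-2(1-\varepsilon)}\leq t^{2\varepsilon\tau+o(1)}|z_n|^{-2(1-\varepsilon)}.$$
The function $|z_1|^{-2}t^{-\gamma}$ is integrable near $z_1=0$ for $\gamma>1$. So, taking $\varepsilon$ small, we see that $1$ belongs to the adjoint ideal of $\varphi_1$ and of $\varphi_2$ if $\alpha>1$, and to that of $\varphi_0$ if $\alpha>\tau+1$.

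\medskip
Step 3. \emph{Nonintegrability near the points of $E$.}

Zero sets of ideal sheaves are closed, so it suffices to consider a value $a$ of the sequence. Fix $\varepsilon>0$, and choose $j\geq n$ with $a_j=a$ and $j\varepsilon>n$. For small $z_1\neq0$ put $s=|z_1|^{1/\beta_j}$. Keeping only the $j$-th term of $v$, we obtain
$$e^{\varphi_0}\leq e^v\leq2s^{2j}\quad\text{on the ball }\{|z'-a|\leq s\}.$$
This ball has volume $cs^{2n-2}$. On it we have $e^{\varphi_0}\leq Cs^{2n}$ and, since $g(a)=0$ in case (3), $e^{\varphi_2}\leq Cs^{2n}$. So the integrals of $e^{-(1+\varepsilon)\varphi_0}$ and $e^{-(1+\varepsilon)\varphi_2}$ over the ball are at least $cs^{-2}$.

In case (1), write $z'=(z'',z_n)$ and $a=(a'',0)$. The part of the ball where $|z''-a''|\leq s/2$ and $|z_n|\leq s^j/2$ has volume $cs^{2(n-2)+2j}$, and there $e^{\varphi_1}\leq3s^{2j}$. So the integral of $e^{-(1+\varepsilon)\varphi_1}$ over the ball is at least $cs^{2(n-2)-2j\varepsilon}\geq cs^{-2}$.

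The balls shrink to $a$ as $z_1\to0$, and $|z_1|^{-2-2/\beta_j}t^{-\alpha}$ is not integrable near $z_1=0$. Hence $(0,a)$ lies in the zero set in all three cases.
\hfill$\Box$

\medskip
We turn to Theorem \ref{core}. Let $\Delta$ be the unit disc. Besides strong openness, we use the following standard results.

\begin{itemize}
\item Multiplier ideal sheaves are coherent \cite{Na90}. A countable sum of coherent ideal sheaves is coherent, and the sections of a coherent ideal sheaf are closed under locally uniform convergence \cite{De}.
\item (Ohsawa--Takegoshi \cite{OT87}.) Let $u$ be plurisubharmonic on $\Delta\times\Delta^d$ and $a\in\Delta$. A holomorphic $f$ on $\Delta^d$ with $\int|f|^2e^{-u(a,\cdot)}<\infty$ equals $F(a,\cdot)$ for a holomorphic $F$ on $\Delta\times\Delta^d$ with $\int|F|^2e^{-u}\leq C\int|f|^2e^{-u(a,\cdot)}$. Here $C$ depends only on $d$.
\item (H\"ormander's estimate, see \cite[Chapter VIII]{De}.) On a pseudoconvex domain, let $\Phi$ be plurisubharmonic and $\sigma$ smooth, bounded and strictly plurisubharmonic. If $\eta$ is a $\dbar$-closed $(0,1)$-form with $\int|\eta|^2_{i\partial\dbar\sigma}e^{-\Phi}<\infty$, then $\eta=\dbar u$ with $\int|u|^2e^{-\Phi}<\infty$.
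\end{itemize}

A modulus of continuity satisfies $\omega(\lambda r)\leq(\lambda+1)\omega(r)$, and hence $\omega(r)\geq cr$ on $[0,1]$. Thus neither a change of coordinates nor the addition of a smooth function to $\varphi$ affects the condition $e^\varphi\in C^\omega_{\rm loc}$ or the sheaves in question. When studying germs at a point, we may therefore assume that the point is $o\in\Delta^n$, that $D=\{z_1\cdots z_p=0\}$, and that $\varphi\leq0$ is plurisubharmonic near $\overline{\Delta^n}$. We shrink and rescale the polydisc as needed. For $I\subset\{1,\dots,p\}$ put
$$D_I=\{z_i=0,\ i\in I\},\qquad\psi_I=\sum_{j\leq p,\ j\notin I}\log|z_j|^2,\qquad\psi=\psi_\emptyset.$$
In particular $D_\emptyset=\Delta^n$.

For $k\in\NN$, let
$$d\nu_k(w)=\frac{dV(w)}{k|w|^{2-2/k}}.$$
This is the image of Lebesgue measure on $\Delta$ under $\zeta\mapsto\zeta^k$. Put $\nu_\infty=\pi\delta_0$. For $m\geq3$, $u\leq0$ and $0<|w|<1$, the weighted inequality of arithmetic and geometric means gives
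\begin{equation}\label{young}
e^{-\theta u}\leq\big(|w|^{2/m}e^{-u}\big)^{\theta}\big(|w|^{-1}\big)^{1-\theta}\leq|w|^{2/m}e^{-u}+|w|^{-1},\qquad\theta=1-\tfrac2m.
\end{equation}

The first lemma bounds the norms for all $\nu_k$ by just two of them, at the cost of a small loss in the weight. Part (a) is a known form of the extension theorem (cf.\ \cite{Be96}).

\begin{lem}\label{onestep}
Let $u\leq0$ be plurisubharmonic on $\Delta\times\Delta^d$, and let $v\not\equiv-\infty$ be plurisubharmonic on $\Delta^d$. Write
$$Q_c(F;k)=\int_{\Delta\times\Delta^d}|F(w,y)|^2e^{-cu(w,y)-v(y)}\,d\nu_k(w)\,dV(y).$$
There is a constant $C$, depending only on $d$, such that the following hold for every holomorphic $F$ on $\Delta\times\Delta^d$.
\begin{enumerate}
\item[(a)] If $Q_1(F;\infty)<\infty$ and $k\in\NN$, there is a holomorphic $G$ with $G(0,\cdot)=F(0,\cdot)$ and $Q_1(G;k)\leq CQ_1(F;\infty)$.
\item[(b)] If $m\geq3$ and $\theta=1-\frac2m$, then for all $k\in\NN\cup\{\infty\}$,
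$$Q_\theta(F;k)\leq Cm\big(Q_1(F;m)+Q_1(F;\infty)\big).$$
\end{enumerate}
\end{lem}

\begin{proof}
(a) Extend $F(0,\cdot)$ from $\{\zeta=0\}$ with the weight $u(\zeta^k,y)+v(y)$, and average the extension over the $k$-th roots of unity acting on $\zeta$. This does not increase the norm, and the result has the form $G(\zeta^k,y)$.

(b) Let $S=Q_1(F;m)+Q_1(F;\infty)$, which we may assume finite. The case $k=\infty$ is clear. The measures $k\nu_k$ increase with $k$, which settles the case $k\leq m$.

For $m<k<\infty$, take $G$ from (a) and write $F-G=wH$. Then
$$\int|H|^2|w|^{2/m}e^{-u-v}dV=mQ_1(F-G;m)\leq2mS+2kQ_1(G;k)\leq CkS.$$
Expanding in powers of $w$ shows that $\int_\Delta|H|^2|w|^{-1}dV\leq4\int_\Delta|H|^2|w|^2dV$ for each $y$. Since $u\leq0$, it follows that $\int|H|^2|w|^{-1}e^{-v}dV\leq CkS$. Now \eqref{young} yields
$$Q_\theta(wH;k)\leq\frac1k\int|H|^2e^{-\theta u-v}dV\leq CS.$$
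Together with $Q_\theta(G;k)\leq Q_1(G;k)\leq CS$, this proves (b).
\end{proof}

The second lemma extends germs from the whole of $D$, again with a small loss.

\begin{lem}\label{glue}
Let $p\geq1$, $c>0$, $m>4p$ and $\theta=1-\frac{4p}m$. Suppose that $f\in\OO_o$ satisfies
$$f|_{D_j}\in\I\big((c\varphi+(1-\tfrac1m)\psi_{\{j\}})|_{D_j}\big)_o,\qquad j=1,\dots,p.$$
Then $f+z_1\cdots z_p\,g\in\I(\theta c\varphi+(1-\frac1m)\psi)_o$ for some $g\in\OO_o$.
\end{lem}

\begin{proof}
If $\varphi\equiv-\infty$, then $f$ vanishes on $D$ and there is nothing to prove. Otherwise, Lemma \ref{onestep}(a) with $k=m$ gives $F_j$ with $F_j=f$ on $D_j$ and
$$\int|F_j|^2e^{-c\varphi-(1-1/m)\psi}dV<\infty.$$
After shrinking, $f$ and the $F_j$ are holomorphic near $\overline{\Delta^n}$, so $|F_j-f|\leq C|z_j|$. On $\Delta^n\setminus D$ put
$$\chi_j=\frac{|z_j|^{-2}}{\sum_{l\leq p}|z_l|^{-2}},\qquad G=\sum_{j\leq p}\chi_jF_j.$$
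A direct computation gives
$$\dbar G=\sum_{l\leq p}b_l\frac{d\bar z_l}{\bar z_l},\qquad b_l=\chi_l(G-F_l).$$
Let $\rho=\min_{j\leq p}|z_j|$, so that $\rho^2\leq e^{\psi/p}$. Since $\chi_j\leq\rho/|z_j|$, we have $|G-f|\leq C\rho$ and $|b_l|\leq C\rho$. Also $|b_l|\leq2\sum_j|F_j|$. Hence $|b_l|^2$ is integrable against both terms on the right of
$$e^{-\theta c\varphi-(1+\frac1m)\psi}\leq e^{-c\varphi-(1-\frac1m)\psi}+e^{-(1+\frac1{2p})\psi}.$$
This inequality holds because $\psi\leq0$ and $\theta(1-\frac1m)+(1-\theta)(1+\frac1{2p})\geq1+\frac1m$.

Take $\sigma=|z|^2+\sum_{l\leq p}|z_l|^{2/m}$. Then
$$|\dbar G|^2_{i\partial\dbar\sigma}\leq m^2\sum_l|b_l|^2|z_l|^{-2/m}\leq m^2\sum_l|b_l|^2e^{-\psi/m}.$$
H\"ormander's estimate on $\Delta^n\setminus D$ thus gives $u$ with $\dbar u=\dbar G$ and $\int|u|^2e^{-\theta c\varphi-\psi}dV<\infty$.

Both $|u|^2e^{-\psi}$ and $|G-f|^2e^{-\psi}\leq Ce^{-(1-1/p)\psi}$ are integrable. So the holomorphic function $g=(G-u-f)/(z_1\cdots z_p)$ is square integrable and extends across $D$. Finally, $f+z_1\cdots z_pg=G-u$, and both $G$ and $u$ are square integrable against $e^{-\theta c\varphi-(1-1/m)\psi}$.
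\end{proof}

The third lemma needs an estimate only along a sequence. This is why $\kappa(\omega)$ is defined by an upper limit.

\begin{lem}\label{limit}
Let $u,v\leq0$ be plurisubharmonic on $\Delta^d$ with $v\not\equiv-\infty$, let $f$ be holomorphic on $\Delta^d$, and let $0<\gamma<b$. Suppose that, for a sequence of positive numbers $\delta_j\to0$,
$$\int_{\Delta^d}|f|^2(e^u+\delta_j)^{-b}e^{-v}dV\leq\delta_j^{-\gamma/2}.$$
Then $f$ is a section of $\I((b-\gamma)u+v)$.
\end{lem}

\begin{proof}
If $u\equiv-\infty$, the hypothesis forces $f=0$. Otherwise consider the plurisubharmonic function
$$\Phi(w,y)=b\log\big(e^{u(y)}+|w|^{2/\gamma}\big)+v(y)$$
on $\Delta\times\Delta^d$, and put $w_j=\delta_j^{\gamma/2}$. For large $j$, the Ohsawa--Takegoshi theorem gives $F_j$ with $F_j(w_j,\cdot)=f$ and $\int|F_j|^2e^{-\Phi}dV\leq C\delta_j^{-\gamma/2}$. As $\Phi$ is bounded above, Cauchy's estimates give
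$$|F_j(0,\cdot)-f|\leq C_Kw_j\delta_j^{-\gamma/4}=C_K\delta_j^{\gamma/4}\to0$$
on each compact set $K$. The sub-mean value inequality on the discs $\{|w|^2<e^{\gamma u(y)}\}$ gives
$$\pi2^{-b}\int_{\Delta^d}|F_j(0,\cdot)|^2e^{-(b-\gamma)u-v}dV\leq\int|F_j|^2e^{-\Phi}dV<\infty.$$
Thus $f$ is a locally uniform limit of sections of the coherent sheaf $\I((b-\gamma)u+v)$, and is itself a section.
\end{proof}

\noindent\textbf{\emph{Proof of Theorem} \ref{core}.}
For $c>0$ and $m\geq3$, let $\B_{c,m}$ be the ideal sheaf of germs $f$ such that
\begin{equation}\label{strata}
f|_{D_I}\in\I\big((c\varphi+(1-\tfrac1m)\psi_I)|_{D_I}\big)\quad\text{for all }I,\text{ including }I=\emptyset.
\end{equation}
This condition is independent of the coordinates. The sheaf $\B_{c,m}$ is the kernel of a morphism from $\OO_X$ to a coherent sheaf, so it is coherent. It decreases as $c$ increases.

\medskip
Step 1. \emph{If $f\in\A_D(\varphi)_o$, there is $c>1$ such that $f\in(\B_{c,m})_o$ for all $m$. Conversely, $\B_{c,m}\subset\A_D(\varphi)$ whenever $(1-\frac2m)^nc>1$.}

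For $k\in(\NN\cup\{\infty\})^p$ put
\begin{align*}
M_c(f;k)&=\int_{\Delta^n}|f|^2e^{-c\varphi}\,d\nu_{k_1}(z_1)\cdots d\nu_{k_p}(z_p)\,dV(z_{p+1},\dots,z_n)\\
&=\int_{\Delta^n}\big(|f|^2e^{-c\varphi}\big)(\zeta_1^{k_1},\dots,\zeta_p^{k_p},\zeta_{p+1},\dots,\zeta_n)\,dV(\zeta),
\end{align*}
where $\zeta_i^\infty=0$. The function $|f|^2e^{-c\varphi}$ is lower semicontinuous. By Fatou's lemma,
\begin{equation}\label{fatou}
M_c(f;k)\leq\sup_{l\in\NN^p}M_c(f;l)\quad\text{for all }k\in(\NN\cup\{\infty\})^p.
\end{equation}
Up to shrinking, \eqref{strata} says that $M_c(f;k)<\infty$ for all $k\in\{m,\infty\}^p$. So \eqref{fatou} proves the first assertion.

For the converse, let $f\in(\B_{c,m})_o$ and $\theta=1-\frac2m$. For $0\leq j\leq p$, let $S_j$ be the supremum of $M_{\theta^jc}(f;k)$ over all $k$ with $k_1,\dots,k_j$ arbitrary and $k_{j+1},\dots,k_p\in\{m,\infty\}$. After shrinking, $S_0<\infty$.

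Fix the entries $k_i$ with $i\neq j$. Apply Lemma \ref{onestep}(b) in the variable $w=z_j$, on the stratum where $z_i=0$ for all $i\neq j$ with $k_i=\infty$, taking
$$u=\theta^{j-1}c\varphi,\qquad v=\sum_{i\neq j,\ k_i<\infty}\Big(1-\frac1{k_i}\Big)\log|z_i|^2.$$
The constant in the lemma does not depend on the $k_i$, and the factors $1/k_i$ are the same on both sides. Hence $S_j\leq CmS_{j-1}$. Therefore $S_p<\infty$, and $f\in\A_D(\varphi)_o$ because $\theta^pc>1$.

\medskip
Step 2. \emph{Coherence of $\A_D(\varphi)$ and the inclusion $\A_D(\varphi)\subset\Adj(\varphi)$.}

Let $c_m=(1-\frac2m)^{-n-1}$, which tends to $1$. By Step 1, $\A_D(\varphi)=\sum_{m\geq3}\B_{c_m,m}$, so this sheaf is coherent. For $t=-\log|w|^2\geq1$, the terms with $t\leq k\leq2t$ show that
$$\frac1{|w|^2t^\alpha}\leq C\sum_{k=1}^\infty\frac1{k^\alpha}\cdot\frac1{k|w|^{2-2/k}}.$$
Apply this to $z_1,\dots,z_p$. Since $\sum k^{-\alpha}<\infty$, the inclusion follows. This proves (1).

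\medskip
Step 3. \emph{Exactness of the adjunction sequence.}

We work at a point of $D_1=\{z_1=0\}$, the assertion being trivial elsewhere. By \eqref{fatou} with $k_1=\infty$, restriction maps $\A_D(\varphi)$ into $\A_{D'|_{D_1}}(\varphi|_{D_1})$.

If $g\in\A_{D'}(\varphi)_o$, then $z_1g\in\A_D(\varphi)_o$, because $|z_1|^{2/k_1}/k_1\leq1$. Conversely, suppose that $M_c(z_1g;k)$ is bounded in $k$ for some $c>1$, with $g$ bounded on $\Delta^n$. Choose $m$ with $\theta c>1$, where $\theta=1-\frac2m$. By \eqref{young},
$$M_{\theta c}(g;1,k_2,\dots,k_p)\leq mM_c(z_1g;m,k_2,\dots,k_p)+C,$$
so $g\in\A_{D'}(\varphi)_o$. This identifies the kernel.

It remains to prove surjectivity. Take a germ in $\A_{D'|_{D_1}}(\varphi|_{D_1})_o$ and extend it to some $f\in\OO_o$. By Step 1 on $D_1$, there is $c>1$ such that \eqref{strata} holds for all $m$ and all $I\ni1$. Fix $m>4p$ so large that $(1-\frac2m)^n\theta^pc>1$, where now $\theta=1-\frac{4p}m$. We modify $f$, without changing $f|_{D_1}$, so that
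\begin{equation}\label{goal}
f|_{D_I}\in\I\big((\theta^{p-|I|}c\varphi+(1-\tfrac1m)\psi_I)|_{D_I}\big)_o\quad\text{for all }I.
\end{equation}

This already holds if $1\in I$. Treat the other sets $I$ one at a time, in order of decreasing cardinality. When we reach $I$, condition \eqref{goal} holds for all $I\cup\{j\}$ with $j\notin I$. Lemma \ref{glue}, applied on $D_I$ to the divisor $\prod_{j\leq p,\,j\notin I}z_j=0$, gives a germ $g$ on $D_I$ such that
$$f+g\prod_{j\leq p,\ j\notin I}z_j$$
satisfies \eqref{goal} for $I$. Here $g$ is extended so as to be independent of the $z_i$ with $i\in I$. The added term vanishes on $D_J$ whenever $J\not\subset I$. So it changes $f$ neither on $D_1$ nor on any stratum treated before.

At the end, $f\in(\B_{\theta^pc,m})_o\subset\A_D(\varphi)_o$ by Step 1. This proves (2).

\medskip
Step 4. \emph{The equality $\Adj(\varphi)=\A_D(\varphi)$ when $\kappa(\omega)=\infty$.}

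Let $e^\varphi\in C^\omega_{\rm loc}$, where $\omega$ is arbitrary for the moment, and let $f\in\Adj(\varphi)_o$. After rescaling, there is $b>1$ with
$$\int_{\Delta^n}|f|^2e^{-b\varphi}\prod_{i\leq p}\frac{1}{|z_i|^2(1-\log|z_i|^2)^\alpha}\,dV<\infty.$$
Since $|w|^{-2+2/m}\leq C_m|w|^{-2}(1-\log|w|^2)^{-\alpha}$ on $\Delta$, condition \eqref{strata} holds for $I=\emptyset$, $c=b$ and all $m$.

Let $I\neq\emptyset$ and $0<r<\frac12$. On the tube $\{|z_i|<r,\ i\in I\}$, the value of $e^\varphi$ at a point exceeds its value at the projection of that point to $D_I$ by at most $\delta(r):=C\omega(r)$. Moreover,
$$\int_{|w|<r}\frac{dV}{|w|^2(1-\log|w|^2)^\alpha}=\frac{\pi}{\alpha-1}(1-\log r^2)^{1-\alpha}.$$
Integrating over the tube and using the sub-mean value inequality in the variables $z_i$, $i\in I$, we obtain
\begin{equation}\label{tube}
\int_{D_I}|f|^2\big(e^\varphi+\delta(r)\big)^{-b}e^{-(1-1/m)\psi_I}dV\leq C_m|\log r|^{|I|(\alpha-1)}.
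\end{equation}

Now assume $\kappa(\omega)=\infty$. Then there are $r_j\to0$ with $|\log r_j|\leq\delta(r_j)^{-o(1)}$. So Lemma \ref{limit} applies on $D_I$ with $\gamma=(b-1)/2$. It shows that $f\in(\B_{(b+1)/2,m})_o$ for every $m$. By Step 1, $f\in\A_D(\varphi)_o$. This proves (3).
\hfill$\Box$

\medskip\noindent\textbf{\emph{Proof of Theorem} \ref{main}.}

\medskip
Step 1. \emph{Necessity of the condition on $\kappa(\omega)$.}

If $\tau>\kappa(\omega)$, then $\omega(r)\geq|\log r|^{-\tau}$ for small $r$. So every log-H\"older function of order $\tau$ lies in $C^\omega_{\rm loc}$. Let
$$E=\{o\}\cup\{(0,\tfrac1k,0,\dots,0):k>8\},$$
which is not analytic at $o$. If $n\geq3$ and $\kappa(\omega)<\infty$, apply Theorem \ref{examples}(1) with $\tau>\kappa(\omega)$. If $n=2$ and $\kappa(\omega)<\alpha-1$, apply Theorem \ref{examples}(2) with $\kappa(\omega)<\tau<\alpha-1$. In both cases $e^\varphi\in C^\omega_{\rm loc}$ and $N(\Adj(\varphi))=E$, so $\Adj(\varphi)$ is not coherent near $o$. In the first case we also have $\varphi|_D\not\equiv-\infty$.

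\medskip
Step 2. \emph{Sufficiency.}

For $n\geq3$ this follows from Theorem \ref{core}(1) and (3). Let $n=2$. Assume either that $\varphi|_{D_i}\not\equiv-\infty$ for all $i$, or that $e^\varphi\in C^\omega_{\rm loc}$ with $\kappa(\omega)\geq\alpha-1$. Let $S$ consist of the crossing points of $D$ and the points of $N(\I(\varphi|_{D_i}))$ for those $i$ with $\varphi|_{D_i}\not\equiv-\infty$. This is a closed discrete set. We claim that $\Adj(\varphi)_x=\A_D(\varphi)_x$ for $x\notin S$.

This is clear if $x\notin D$. If $x\in D_i$ and $\varphi|_{D_i}\not\equiv-\infty$, then $\A_D(\varphi)_x$ contains a unit by Theorem \ref{core}(2), so both stalks are $\OO_{X,x}$. Finally, let $x\in D_i$ with $\varphi|_{D_i}\equiv-\infty$, and let $f\in\Adj(\varphi)_x$. In a polydisc centered at $x$, inequality \eqref{tube} reads
$$\int_{D_i}|f|^2dV\leq C\omega(r)^b|\log r|^{\alpha-1}.$$
Since $b\kappa(\omega)>\alpha-1$, the right side has lower limit $0$ as $r\to0$. Hence $f|_{D_i}=0$. Thus $f\in(\B_{b,m})_x$ for all $m$, and so $f\in\A_D(\varphi)_x$. This proves the claim.

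For $x\in S$, choose generators $f_1,\dots,f_s$ of $\Adj(\varphi)_x$. They are sections of $\Adj(\varphi)$ on a neighborhood of $x$ containing no other point of $S$. On that neighborhood $\Adj(\varphi)=\A_D(\varphi)+(f_1,\dots,f_s)$, which is coherent.
\hfill$\Box$

\medskip\noindent\textbf{\emph{Proof of Corollary} \ref{zeros}.}
Let $\varphi|_D\not\equiv-\infty$. We have $\Adj(\varphi)\subset\I(\varphi)$, with equality off $D$. Hence the zero set is $Y\cup E$, where $Y=N(\I(\varphi))$ and $E=N(\Adj(\varphi))\cap D$. By Theorem \ref{core}(1) and (2), $E$ lies in $N(\I(\varphi|_D))$, a proper analytic subset of $D$. Since $Y\cap D\subset E$, we also have $D\not\subset Y$.

Conversely, let $Y=\{q_1=\dots=q_s=0\}$ and $E$ be given. After rescaling, take $\varphi$ from Theorem \ref{examples}(3) and put $\tilde\varphi=\varphi+n\log\sum|q_i|^2$. Then $\tilde\varphi|_D\not\equiv-\infty$. Off $Y$ the added term is locally bounded, while $e^{-\tilde\varphi}\geq c|z-x|^{-2n}$ near each $x\in Y$. Hence $N(\Adj(\tilde\varphi))=Y\cup E$.
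\hfill$\Box$

\begin{rem}
The hypothesis of Theorem \ref{core}(3) is sharp in every dimension $n\geq2$. Indeed, $E=\emptyset$ in Theorem \ref{examples}(1) gives
$$\varphi=\log\big((-\log|z_1|^2)^{-\tau}+|z_n|^2\big),$$
a variant of Guenancia's example. Here $\Adj(\varphi)$ is trivial, whereas $\I(\varphi|_D)=(z_n)$, so $\Adj(\varphi)\neq\A_D(\varphi)$. On surfaces, therefore, coherence holds under strictly weaker regularity than adjunction. In higher dimensions the two thresholds coincide.
\end{rem}

\end{document}
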